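# A Short Proof of the Maximal Rate of Square Single-Symbol Decodable STBCs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khan and Rajan gave $2a/N$ as the maximal rate of a square full-rank single-symbol decodable design (FSDD) for $N=2^ab$ transmit antennas, $b$ odd. We derive the maximal rate from one elementary lemma, which halves the rank of a matrix at the cost of two symbols. The Hurwitz theorem and Clifford algebras are not used. The only external fact needed is that a skew-Hermitian matrix is unitarily diagonalizable.

The proof establishes the rate $2a/N$ when $N$ is a power of two. For $b\ge3$ that formula is incorrect, and we prove that the maximal rate is $(2a+2)/N$. It follows that (i) rate-one square FSDDs exist only for 2 and 4 antennas, and (ii) square orthogonal designs have maximal rate only for 2 antennas. Finally, the same rate is shown to be maximal without the assumption that the two weight matrices of a symbol are orthogonal.

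## I. Introduction

Space-time block codes (STBCs) from orthogonal designs [2]–[4] combine full diversity with a maximum likelihood (ML) decoder that treats each symbol separately. Their drawback is rate: a square orthogonal design of size $N=2^ab$, $b$ odd, carries at most $a+1$ complex symbols. Khan and Rajan [1] showed that more symbols can be carried with the same kind of decoder if the signal set is suitably rotated. We work in their setting.

**Definition 1 (Linear STBC).** A linear design in the indeterminates $x_k=x_{kI}+\mathbf jx_{kQ}$, $0\le k<K$, is an $L\times N$ matrix
$$S=\sum_{k=0}^{K-1}T_k(x_k),\qquad T_k(x)=x_IA_{2k}+x_QA_{2k+1},$$
where the complex *weight matrices* $A_{2k},A_{2k+1}$ of each symbol are linearly independent over $\mathbb R$. Its rate is $K/L$, and it is *square* if $L=N$. An STBC is obtained by letting the $x_k$ range independently over a finite signal set $\mathcal A\subset\mathbb C$ with at least two points.

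Linear independence says that each symbol really has two real dimensions. It is tacit in [1] and explicit in [5]; see Remark 2.

**Definition 2 (SDD).** A linear design is a single-symbol decodable design (SDD) if, for every channel and every received matrix, its ML metric is a sum of terms each involving at most one indeterminate.

The full-rank SDDs studied in [1] are called FSDDs, and those with a rank-deficient weight matrix are called restricted (RFSDDs). Formal definitions are in Section IV. The central result of [1] on square designs is that both classes have maximal rate $2a/(2^ab)$ for $a>0$ (Section V there; Theorems 19 and 22 of the arXiv version). We prove the following.

**Theorem 1.** *Let $N=2^ab\ge2$ with $b$ odd, and let $2^\tau$ be the largest power of two that is a proper divisor of $N$. The maximal rate of a square RFSDD of size $N$, and also of a square FSDD of size $N$, is*
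$$\mathcal R=\frac{2\tau+2}{N}=\begin{cases}2a/N,& b=1,\\[2pt](2a+2)/N,& b\ge3.\end{cases}\tag{1}$$

For $b=1$ this is the theorem of [1]. **For $b\ge3$ the formula printed in [1] is false, and (1) replaces it.** Example 1 gives a $6\times6$ RFSDD with twice the rate that formula allows.

The closest earlier work is the following.

- The proof in [1] diagonalizes the matrices $A_k^HA_k$ simultaneously, normalizes them in several stages, and puts all weight matrices in block-diagonal form. It then applies a rescaling theorem and the Hurwitz theorem to both blocks, and optimizes the block sizes. Here these steps, including the Hurwitz theorem, are replaced by Lemma 1 and an induction.
- Karmakar, Srinath and Rajan [5] prove $K\le2a$ for $N=2^a$ when all weight matrices are unitary, which excludes RFSDDs. They quote the bound on anticommuting families, expand the weight matrices in a basis of products, and exclude $K=2a+2$ and $K=2a+1$ separately. Theorem 4 below contains their bound.
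- Halving an anticommuting family is a known way to bound its size; see Shapiro [6, Ch. 1] and Hrubeš [7, Sec. 5]. Lemma 1 is a Hermitian form of that step. Our contribution is to follow the *rank of one singular weight matrix* through the halving, which gives the sharp rate directly.
- The codes attaining (1) are not new in substance. For $b=1$ they are the co-ordinate interleaved designs of [1], up to relabeling. For $b\ge3$ they are, after a change of variables, subcodes of the multigroup-decodable codes of Karmakar and Rajan [8].

Section II fixes the channel model, and Section III recalls the construction of square orthogonal designs. Section IV expresses decodability and diversity in terms of weight matrices. Section V proves Theorem 1, Section VI extends it, and Section VII concludes.

## II. Channel Model

Over a quasi-static fading channel with $M$ receive antennas, the received matrix is $V=SH+Z$. The channel $H\in\mathbb C^{N\times M}$ is known at the receiver, and $Z$ is white Gaussian noise. The ML decoder minimizes $\|V-SH\|^2$, where $\|\cdot\|$ is the Frobenius norm.

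A design is *full-rank* over $\mathcal A$ if any two distinct symbol vectors give codewords whose difference has rank $N$. This is the criterion for full diversity [9].

## III. Square Orthogonal Designs

For matrices of the same size, write
$$X\perp Y\quad\text{if}\quad X^HY+Y^HX=0,$$
and call $X$ and $Y$ *orthogonal*. We use three immediate properties.

- **(P1)** The relation is symmetric and real-linear in each argument, and $X\perp X$ only if $X=0$.
- **(P2)** If $U$ is unitary and $P$ is invertible, the substitution $X\mapsto UXP$ preserves ranks and orthogonality. Indeed, it turns $X^HY+Y^HX$ into $P^H(X^HY+Y^HX)P$.
- **(P3)** $X\perp I$ iff $X$ is skew-Hermitian. Two skew-Hermitian matrices are orthogonal iff they anticommute.

The weight matrices of a square generalized linear complex orthogonal design (GLCOD) [1], [3] are invertible and pairwise orthogonal. Such families come from the classical doubling construction (cf. [4], [10]).

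**Construction 1.** *For every $m\ge0$ there are $2m+2$ pairwise orthogonal unitary matrices of size $2^m$.*

For $m=0$ take $1$ and $\mathbf j$. Given such a family $\{E_k\}$, form the matrices of twice the size
$$\begin{bmatrix}I&0\\0&I\end{bmatrix},\qquad J=\begin{bmatrix}\mathbf jI&0\\0&-\mathbf jI\end{bmatrix},\qquad \hat E_k=\begin{bmatrix}0&-E_k^H\\E_k&0\end{bmatrix}.$$
All are unitary. The matrices $J$ and $\hat E_k$ are skew-Hermitian and anticommute, so (P3) covers every pair involving $I$ or $J$. For $k\ne l$, we have $\hat E_k^H\hat E_l+\hat E_l^H\hat E_k=\operatorname{diag}(R,\,E_kRE_k^H)$, where $R=E_k^HE_l+E_l^HE_k=0$.

## IV. Single-Symbol Decodable Designs

This section recalls the setting of [1], with proofs. Let $\mathcal W_k=\{T_k(x):x\in\mathbb C\}$ be the real plane spanned by the weight matrices of $x_k$.

### A. Characterization of SDDs

**Proposition 1 (Khan and Rajan [1]).** *A linear design is an SDD iff $X\perp Y$ whenever $X\in\mathcal W_k$, $Y\in\mathcal W_l$ and $k\ne l$.*

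*Proof.* Writing $T_k$ for $T_k(x_k)$,
$$\|V-SH\|^2=\sum_k\|V-T_kH\|^2-(K-1)\|V\|^2+\sum_{k<l}\operatorname{tr}\!\big(H^H(T_k^HT_l+T_l^HT_k)H\big).$$
Each term of the last sum is real-bilinear in $(x_k,x_l)$, so the metric separates iff each of these terms vanishes identically. A Hermitian matrix $G$ satisfies $\operatorname{tr}(H^HGH)=0$ for all $H$ iff $G=0$. ∎

### B. Full-rank SDDs

**Proposition 2 (cf. [1]).** *An SDD is full-rank over $\mathcal A$ iff $T_k(\delta)$ has rank $N$ for every $k$ and every non-zero difference $\delta$ of two points of $\mathcal A$.*

*Proof.* A codeword difference has the form $\Delta=\sum_kT_k(\delta_k)$. Changing only one symbol shows necessity. Conversely, Proposition 1 gives $\Delta^H\Delta=\sum_kT_k(\delta_k)^HT_k(\delta_k)$, which is positive definite as soon as one summand is. ∎

In particular, in a square full-rank SDD,
$$\text{each }\mathcal W_k\text{ contains an invertible matrix }B_k.\tag{2}$$

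**Definition 3 (FSDD, UFSDD, RFSDD [1]).** An FSDD is an SDD that is full-rank over some signal set and satisfies
$$A_{2k}\perp A_{2k+1}\quad\text{for all }k.\tag{3}$$
It is *unrestricted* (a UFSDD) if all its weight matrices have rank $N$, and *restricted* (an RFSDD) otherwise.

Every square GLCOD is a UFSDD. In [1], RFSDDs are used with signal sets of non-zero co-ordinate product distance (CPD), meaning that distinct points differ in both co-ordinates. All but finitely many rotations of any signal set have this property. Our upper bounds hold for every signal set, and our constructions work for every signal set of non-zero CPD.

## V. Maximal Rate of Square FSDDs

This section proves Theorem 1. The key fact is that **a matrix orthogonal to $2t$ pairwise orthogonal invertible matrices has rank divisible by $2^t$.**

### A. The Halving Lemma

**Lemma 1.** *Let $B\perp C$ be invertible $N\times N$ matrices. On the real space of matrices $X$ orthogonal to both, there is a real-linear map $X\mapsto X'$, into matrices of a fixed size, such that*

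1. *$\operatorname{rank}X=2\operatorname{rank}X'$;*
2. *$X\perp Y$ implies $X'\perp Y'$;*
3. *if $X$ is invertible, then $X'$ is invertible of size $N/2$.*

*Proof.* By (P2), we may multiply everything on the right by $B^{-1}$ and assume $B=I$. By (P3), $C$ and $X$ are then skew-Hermitian and anticommute. After a unitary conjugation we may also assume
$$C=\mathbf j\operatorname{diag}(d_1,\dots,d_N),$$
where the first $p$ of the $d_r$ are positive and the others are negative.

The equation $CX+XC=0$ reads $(d_r+d_s)X_{rs}=0$. Hence $X_{rs}=0$ whenever $d_r$ and $d_s$ have the same sign, that is,
$$X=\begin{bmatrix}0&-X'^H\\X'&0\end{bmatrix},\qquad X'\in\mathbb C^{(N-p)\times p}.$$
(If $p$ is $0$ or $N$, then $X=0$ and $X'$ is empty.) This gives 1). The upper left block of $X^HY+Y^HX$ is $X'^HY'+Y'^HX'$, which gives 2). If $X$ is invertible, then $N/2=\operatorname{rank}X'\le\min(p,N-p)$, which gives 3). ∎

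**Lemma 2.** *If $A,B_1,\dots,B_{2t}$ are pairwise orthogonal and the $B_i$ are invertible, then $2^t$ divides $\operatorname{rank}A$.*

*Proof.* For $t=0$ the claim is trivial, for $A$ of any shape. For $t\ge1$, apply Lemma 1 with $B=B_{2t}$ and $C=B_{2t-1}$. The matrices $A',B_1',\dots,B_{2t-2}'$ satisfy the hypothesis with $t-1$ in place of $t$. By induction, $2^{t-1}$ divides $\operatorname{rank}A'=\frac12\operatorname{rank}A$. ∎

### B. The Upper Bound

**Theorem 2.** *A square RFSDD of size $N\ge2$ has $K\le2\tau+2$. A square UFSDD has $K\le a+1\le2\tau+2$.*

*Proof.* Consider an RFSDD, and number the symbols so that $x_0$ has a singular weight matrix $A$. Then $0<\operatorname{rank}A<N$. Let $t=\lfloor(K-1)/2\rfloor$, and take the $B_k$ from (2).

By Proposition 1, Lemma 2 applies to $B_0,B_1,\dots,B_{2t}$ and also to $A,B_1,\dots,B_{2t}$. The first application shows that $2^t$ divides $N$. The second shows that $2^t\le\operatorname{rank}A<N$. Thus $2^t$ is a proper divisor of $N$, and $K\le2t+2\le2\tau+2$.

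For a UFSDD, Lemma 2 applied to $A_0,A_1,\dots,A_{2K-2}$ shows that $2^{K-1}$ divides $N$. Hence $K\le a+1\le\tau+2\le2\tau+2$. ∎

### C. Designs of Maximal Rate

**Theorem 3.** *For every $N\ge2$ there is a square RFSDD of size $N$ with $K=2\tau+2$. It is full-rank over every signal set of non-zero CPD.*

*Proof.* Take $E_0,\dots,E_{2\tau+1}$ of size $2^\tau$ from Construction 1. Using $N/2^\tau\ge2$ diagonal blocks, put
$$A_{2k}=\operatorname{diag}(E_k,0,\dots,0),\qquad A_{2k+1}=\operatorname{diag}(0,E_k,\dots,E_k).$$
These matrices are non-zero and singular. They are pairwise orthogonal, because $E_k\perp E_l$ for $k\ne l$ and $A_{2k}^HA_{2l+1}=0$ for all $k,l$. The matrix
$$T_k(\delta)=\operatorname{diag}(\delta_IE_k,\delta_QE_k,\dots,\delta_QE_k)$$
is invertible when $\delta_I\delta_Q\ne0$. Propositions 1 and 2 complete the proof. ∎

Theorems 2 and 3 together prove Theorem 1.

**Corollary 1.** *For $N\ge2$, a rate-one square RFSDD or FSDD exists iff $N=2$ or $4$.*

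*Proof.* We have $N\ge2^{\tau+1}\ge2\tau+2$. Equality holds throughout iff $N=2^{\tau+1}$ and $\tau\in\{0,1\}$. ∎

**Corollary 2.** *For $N\ge2$, a square GLCOD of maximal FSDD rate exists iff $N=2$.*

*Proof.* Equality in $a+1\le\tau+2\le2\tau+2$ forces $\tau=0$ and $a=1$, that is, $N=2$. In that case the Alamouti code [2] attains the bound. ∎

**Example 1.** Let $N=6$, so that $a=\tau=1$. For $u\in\mathbb R^4$ put
$$G(u)=\begin{bmatrix}u_0+\mathbf ju_1&-u_2+\mathbf ju_3\\u_2+\mathbf ju_3&u_0-\mathbf ju_1\end{bmatrix},\qquad G(u)^HG(u)=\|u\|^2I_2.$$
With $u=(x_{0I},\dots,x_{3I})$ and $v=(x_{0Q},\dots,x_{3Q})$, Theorem 3 gives
$$S=\operatorname{diag}\big(G(u),G(v),G(v)\big),\qquad S^HS=\operatorname{diag}\big(\|u\|^2I_2,\ \|v\|^2I_4\big).$$
The second identity shows directly that $S$ is an RFSDD over every signal set of non-zero CPD. Its rate is $4/6$, whereas $2a/(2^ab)=2/6$.

**Remark 1.** The last step of the proof in [1] restricts the two diagonal blocks to sizes that are powers of two, and then takes these sizes equal. This omits the splitting $N=2^a+2^a(b-1)$, which is available exactly when $b\ge3$.

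**Remark 2.** Some non-degeneracy condition is necessary in Definition 1. For $N=2^a$, the choice $A_{2k}=E_k$, $A_{2k+1}=0$ would give $2a+2$ "complex" symbols whose quadrature parts are never sent. The RFSDD bound in Theorem 2 uses only that one weight matrix is neither zero nor invertible, which is also what the argument in [1] needs.

## VI. Designs with Non-Orthogonal In-Phase and Quadrature Weights

Condition (3) is imposed in [1] for tractability, and it is observed in [5] that the maximal rate of general SDDs had not been determined. For square full-rank designs, Lemma 1 shows that dropping (3) gains nothing. Theorem 1 does not depend on this section.

**Theorem 4.** *Every square SDD of size $N\ge2$ that satisfies (2) has $K\le2\tau+2$. In particular, (1) is the maximal rate among all square full-rank SDDs.*

*Proof.* If $b\ge3$, apply Lemma 2 to $B_0,\dots,B_{2t}$ with $t=\lfloor(K-1)/2\rfloor$. This gives $t\le a=\tau$, as required.

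Now let $N=2^a$ and suppose $K\ge2a+1$. Apply Lemma 1 with $B_{K-1}$ and $B_{K-2}$. By 1) the map is injective. It therefore takes $\mathcal W_0,\dots,\mathcal W_{K-3}$ to pairwise orthogonal planes of matrices of size $N/2$, each containing an invertible matrix.

After $a-1$ such steps, at least three such planes $\mathcal W_0,\mathcal W_1,\mathcal W_2$ of $2\times2$ matrices remain. By (P2) we may assume $I\in\mathcal W_2$. By (P3), each $X$ in $\mathcal W_0$ or $\mathcal W_1$ is skew-Hermitian and anticommutes with an invertible matrix $B$ from the other of these two planes. Hence
$$\operatorname{tr}X=\operatorname{tr}(BXB^{-1})=-\operatorname{tr}X,$$
so $X$ is traceless. By (P1), $\mathcal W_0\cap\mathcal W_1=\{0\}$. Thus $\mathcal W_0+\mathcal W_1$ is a four-dimensional real space of traceless skew-Hermitian $2\times2$ matrices. These matrices form a space of dimension three, a contradiction.

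Theorem 3 shows that the bound is attained. ∎

Unitary weight matrices satisfy (2), so Theorem 4 includes the upper bound of [5]. Dimension counts in the space of skew-Hermitian matrices, like the one in the last step, were used for fast-decodable codes by Berhuy, Markin and Sethuraman [11].

## VII. Discussions

The maximal rate of square FSDDs reflects a single divisibility property. Each pair of symbols beyond the first symbol forces another factor of two, both in $N$ and in the rank of a singular weight matrix. Powers of two are exceptional because $2^a$ is then not a proper divisor of $N$. This accounts for the two cases in (1).

Two questions are not addressed here.

- Lemma 1 inverts a matrix of the design, so it does not bound the rate of non-square FSDDs.
- We have not classified the designs that attain (1). For $b\ge5$, other splittings of $N$ into two multiples of $2^a$ also give maximal-rate RFSDDs.
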